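\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\score}{\mathbf{LPL}^{(1)}_n}
\newcommand{\cond}[1]{($\mathcal C$.#1)}

\title{A short proof of the oracle property\\
for inhomogeneous Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbs point processes with many spatial covariates are commonly fitted by
penalized pseudo-likelihood. The main theorem of Ba and Coeurjolly (2020) states
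that the resulting estimator is sparse and asymptotically normal when the number
of covariates diverges. Their proof discretizes the score and calls on a central
limit theorem for conditionally centered random fields. We give a short proof of
this theorem and of the accompanying consistency result, with the same rates and
penalties. It uses nothing about Gibbs processes beyond their definition and the
Georgii--Nguyen--Zessin formula. It needs no discretization, no fourth moment of
the score, no law of large numbers and no external central limit theorem. It is
valid for every Gibbs measure of the model, including mixtures of phases.
\end{abstract}

\section{Introduction}

Gibbs point processes (GPPs) model patterns of interacting points, such as trees
competing for light. Their likelihood is intractable, so they are usually
specified through the Papangelou conditional intensity. With spatial covariates,
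the standard choice is
\begin{equation}\label{eq:model}
\lambda_{\btheta}(u,\bx)
=\exp\{\boldsymbol\psi^\top\mathbf s(u,\bx)+\boldsymbol\beta^\top\mathbf z(u)\}
=\exp\{\btheta^\top\bt(u,\bx)\}.
\end{equation}
Here $\mathbf s$ collects $l$ interaction terms, $\mathbf z$ collects the
covariates, $\bt=(\mathbf s^\top,\mathbf z^\top)^\top$ and
$\btheta=(\boldsymbol\psi^\top,\boldsymbol\beta^\top)^\top$.

For stationary models, the asymptotic theory of the pseudo-likelihood estimator
goes back to \citet{JM} and \citet{JK}. \citet{BC}, hereafter BC, treat
inhomogeneous models with a diverging number of covariates and a possibly
non-convex penalty. Their main result (Theorem~3, in the numbering of the arXiv
version) is an oracle property in the sense of \citet{FL} and \citet{FP}. Its
proof imports the variance of the score from \citet{CR}, cuts the window into
cubes and bounds the fourth moment of the contribution of each cube. It then
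checks the four hypotheses of the central limit theorem of
\citet[Theorem~A.1]{CL}, and passes to a random normalization by a law of large
numbers.

This paper replaces that chain, imported results included, by a direct argument
built on three observations.
\begin{enumerate}
\item Local stability on an \emph{open} set of parameters forces
$|t_j|^k\lambda_{\btheta_0}$ to be bounded for every $k$. Hence the random
variance of the score, taken per unit volume, is bounded and barely changes when
a point is added.
\item This variance can therefore be placed inside the characteristic function
of the score. Integrating by parts shows that the score is asymptotically
Gaussian \emph{given} its variance.
\item An empty shell separates its inside from its outside, and occurs with
probability bounded below. This keeps the random variance from degenerating.
\end{enumerate}
Sparsity and asymptotic normality then follow from a single Taylor expansion.

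Several of the tools have known origins. The closest work is \citet{To}, who
combines integration by parts with Stein's method to bound the distance between
an innovation and a Gaussian law. Deriving a differential equation for the
characteristic function is the method of \citet{Ti} and \citet{Bo}, and the
compensated exponential is familiar from martingale theory. For discrete fields,
self-normalized limits were obtained by \citet{CJ}. Joint convergence to a
Gaussian mixture was proved with the method of moments by \citet{Deb}, whose
studentized theorem assumes that the random variance stays away from zero. The
empty shell is a finite-energy argument of the kind used in percolation, and our
lower bound on the variance is close in spirit to \citet{DF}. The optimization
steps are a shortened form of the scheme of \citet{FL}, which BC also follow.

Section~\ref{sec:gpp} recalls the definition of GPPs and Section~\ref{sec:est}
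defines the estimator. The results are stated in Section~\ref{sec:asy} and
discussed in Section~\ref{sec:disc}. Appendices~\ref{app:A}--\ref{app:D} contain
the complete proofs.

\section{Gibbs point processes}\label{sec:gpp}

A configuration $\bx$ is a locally finite subset of $\RR^d$. We write $B(u,r)$
for a closed ball and $|\cdot|$ for volume or cardinality. For a function $F$ of
the configuration, $\Delta_uF(\bx)=F(\bx\cup u)-F(\bx)$. Functions of a pair
$(u,\bx)$ are only needed for $u\notin\bx$.

Let $0<\lambda(u,\bx)\le\bar\lambda$ depend on $\bx$ only through
$\bx\cap B(u,R)$, and satisfy
\begin{equation}\label{eq:sym}
\lambda(\{u,v\},\bx):=\lambda(u,\bx)\lambda(v,\bx\cup u)
=\lambda(v,\bx)\lambda(u,\bx\cup v).
\end{equation}
A point process $\bX$ is a GPP with conditional intensity $\lambda$ if the
following holds for every bounded Borel set $\Lambda$. Given
$\bX\setminus\Lambda=\bx$, the density of $\bX\cap\Lambda$ at
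$\{u_1,\dots,u_k\}$ with respect to the unit rate Poisson process is proportional
to $\prod_{i\le k}\lambda(u_i,\bx\cup\{u_1,\dots,u_{i-1}\})$.

This conditional law involves only the points of $\bx$ within distance $R$ of
$\Lambda$, which is the \emph{Markov property}. Since the product is at most
$\bar\lambda^k$, we also have
\begin{equation}\label{eq:void}
\PP(\bX\cap\Lambda=\emptyset\mid\bX\setminus\Lambda)
\ge\Big\{\sum_{k\ge0}\frac{(\bar\lambda|\Lambda|)^k}{k!}\Big\}^{-1}
=e^{-\bar\lambda|\Lambda|}.
\end{equation}
The only result on GPPs that we quote is the Georgii--Nguyen--Zessin formula
\citep{NZ,De}: for measurable $h\ge0$,
\begin{equation}\label{eq:gnz}
\EE\sum_{u\in\bX}h(u,\bX\setminus u)=\EE\int h(u,\bX)\lambda(u,\bX)\dd u.
\tag{GNZ}
\end{equation}
It extends by linearity to complex $h$ when it is finite for $|h|$, and it gives
$\EE|\bX\cap\Lambda|\le\bar\lambda|\Lambda|$.

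\section{Parametric estimation of the conditional intensity}\label{sec:est}

Let $\bX$ be any GPP with conditional intensity $\lambda=\lambda_{\btheta_0}$ of
the form \eqref{eq:model}. Let $D_n$ be the observation window eroded by $R$, and
put $N=|D_n|$. The parameter ranges over a set $\Theta\subset\RR^{p_n}$
containing $\btheta_0$. We split it as
$\btheta=(\btheta_1^\top,\btheta_2^\top)^\top$, where $\btheta_1$ has fixed
dimension $m\ge l$. The true value has $\btheta_{02}=0$, while $\btheta_{01}$ is
fixed and has non-zero entries.

The log-pseudo-likelihood and its penalized version are
\begin{align*}
\mathrm{LPL}_n(\btheta)&=\sum_{u\in\bX\cap D_n}
\log\lambda_{\btheta}(u,\bX\setminus u)-\int_{D_n}\lambda_{\btheta}(u,\bX)\dd u,\\
Q_n(\btheta)&=\mathrm{LPL}_n(\btheta)-N\sum_{j=l+1}^{p_n}\pi_{n,j}(|\theta_j|).
\end{align*}
Here $\pi_{n,j}$ is the penalty that BC denote by $p_{\lambda_{n,j}}$, and we set
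$\pi_{n,j}=0$ for $j\le l$. Under the conditions below, the integral is a Laplace
transform which is finite on the open set $\Theta$. Thus $\mathrm{LPL}_n$ is
smooth, with gradient $\score(\btheta)$ and Hessian $-\mathbf A_n(\bX;\btheta)$,
where
\begin{align*}
\score(\btheta)&=\sum_{u\in\bX\cap D_n}\bt(u,\bX\setminus u)
-\int_{D_n}\bt(u,\bX)\lambda_{\btheta}(u,\bX)\dd u,\\
\mathbf A_n(\bX;\btheta)&=\int_{D_n}\bt(u,\bX)\bt(u,\bX)^\top
\lambda_{\btheta}(u,\bX)\dd u.
\end{align*}

\section{Asymptotic properties}\label{sec:asy}

\subsection{Notation and conditions}

We often omit the configuration and write $h_u=h(u,\bx)$,
$h_u^v=h(u,\bx\cup v)$ and $\lambda_{uv}=\lambda(\{u,v\},\bx)$. The Euclidean
norm of a vector or matrix is $\|\cdot\|$, and $\nu_{\min}$ is the smallest
eigenvalue. Let
\[
\mathbf B_n(\bX;\btheta_0)=\int_{D_n}\!\int_{D_n}
\big\{\bt_u\bt_v^\top(\lambda_u\lambda_v-\lambda_{uv})
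+\Delta_v\bt_u(\Delta_u\bt_v)^\top\lambda_{uv}\big\}\dd v\dd u.
\]
With the subscript $11$ marking the top-left $m\times m$ block, define the random
matrices
\[
\bar A_n=N^{-1}\mathbf A_{n,11}(\bX;\btheta_0),\qquad
\bar V_n=N^{-1}\{\mathbf A_{n,11}(\bX;\btheta_0)+\mathbf B_{n,11}(\bX;\btheta_0)\}.
\]
Put $\varepsilon_n=\sqrt{p_n/N}$. The conditions are numbered as in BC.
\begin{itemize}
\item[\cond1] The sets $D_n$ are convex and compact, and increase to $\RR^d$.
\item[\cond2] The model is \eqref{eq:model}, the set $\Theta$ is open, convex and
bounded, and $\mathbf s(u,\bx)=\mathbf s(u,\bx\cap B(u,R))$.
\item[\cond3] $\sup_{n,i,u}|z_i(u)|<\infty$.
\item[\cond4] $\lambda_{\btheta}(u,\bx)\le\bar\lambda<\infty$ for all $n$,
$u\in D_n$, $\bx$ and $\btheta\in\Theta$.
\item[\cond5] $\liminf_n\nu_{\min}(\EE\bar V_n)>0$.
\item[\cond6] For some neighborhood $\mathscr N\subset\Theta$ of $\btheta_0$, the
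variables
$\nu_n=\inf_{\btheta\in\mathscr N}\nu_{\min}\{N^{-1}\mathbf A_n(\bX;\btheta)\}$
satisfy $\liminf_n\nu_n>0$ almost surely.
\item[\cond7] Each $\pi_{n,j}$ is nonnegative, vanishes at $0$ and is $C^1$ on
$(0,\infty)$. For $l<j\le m$ there are radii $\tilde r_{n,j}$ with
$\tilde r_{n,j}/\varepsilon_n\to\infty$ such that, for large $n$, $\pi_{n,j}$ is
$C^3$ within distance $\tilde r_{n,j}$ of $|\theta_{0j}|$, with uniformly bounded
third derivative.
\end{itemize}
As in BC, it is understood that $\Theta$ and $\mathscr N$ do not collapse onto
$\btheta_0$ as the dimension grows. We use this in exactly two ways. First,
$\btheta_0\pm\eta\mathbf e_j\in\Theta$ for $j\le l$ and some $\eta>0$ independent
of $n$, where $(\mathbf e_j)$ is the canonical basis. Second, for each $K$, the
set $\mathscr N$ contains $B(\btheta_0,K\varepsilon_n)$ when $n$ is large.

Finally, set
\[
a_n=\max_{l<j\le m}|\pi_{n,j}'(|\theta_{0j}|)|,\qquad
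b_n(K)=\inf_{m<j\le p_n}\ \inf_{0<y\le K\varepsilon_n}\pi'_{n,j}(y),\qquad
c_n=\max_{l<j\le m}|\pi_{n,j}''(|\theta_{0j}|)|.
\]

\subsection{Main results}

The following two statements are Theorems~2 and~3 of BC.

\begin{theorem}\label{thm:rate}
Assume \cond1--\cond4, \cond6 and \cond7. Suppose that $a_n=O(N^{-1/2})$,
$c_n=o(1)$ and $p_n=o(N)$. Then there is an estimator $\hat\btheta$ which is a
local maximizer of $Q_n$ with probability tending to one, and which satisfies
$\|\hat\btheta-\btheta_0\|=O_\PP(\sqrt{p_n/N})$.
\end{theorem}

BC write the rate as $\sqrt{p_n}(N^{-1/2}+a_n)$, which is of the same order.

\begin{theorem}\label{thm:oracle}
Assume \cond1--\cond7. Suppose that $a_n\sqrt N\to0$, $c_n\sqrt{p_n}\to0$,
$p_n^2/N\to0$, and $b_n(K)\sqrt N/p_n\to\infty$ for every $K>0$. Then every
estimator $\hat\btheta$ with the two properties in Theorem~\ref{thm:rate}
satisfies:
\begin{itemize}
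\item[(i)] Sparsity: $\PP(\hat\btheta_2=0)\to1$.
\item[(ii)] Asymptotic normality: the matrix
\[
\Sigma_n=(\bar A_n+\Pi_n)^{-1}\bar V_n(\bar A_n+\Pi_n)^{-1},\qquad
\Pi_n=\mathrm{diag}\{\pi''_{n,j}(|\theta_{0j}|):j\le m\},
\]
is well defined and positive definite with probability tending to one, and
\[
\sqrt N\,\Sigma_n^{-1/2}(\hat\btheta_1-\btheta_{01})
\xrightarrow{d}\mathcal N(0,\mathbf I_m).
\]
\end{itemize}
\end{theorem}

In (ii), $\Sigma_n^{-1/2}=T^{-1}$, where $TT^\top=\Sigma_n$ and $T$ is any
continuous function of the positive definite pair $(\bar A_n+\Pi_n,\bar V_n)$.
This covers the symmetric root, the Cholesky factor, and the root
$(\bar A_n+\Pi_n)^{-1}\bar V_n^{1/2}$ that appears in the proof of BC. Some such
convention is unavoidable, since a sign chosen after seeing $\hat\btheta_1$ could
make the first coordinate nonnegative.

The unpenalized result of BC (their Theorem~4) is the case $p_n=m$,
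$\pi_{n,j}=0$. Zero entries in $\btheta_{01}$ are then allowed, because we use
$\theta_{0j}\ne0$ only to differentiate the penalty.

\subsection{Discussion of the conditions}

Since the dimension varies, the point $\btheta$ in \cond6 depends on $n$, and BC
apply the condition along such sequences in their Appendix~B. This is why it is
written with an infimum. The same appendix treats $\Theta$ and $\mathscr N$ as
fixed neighborhoods of $\btheta_0$. The constant $\eta$ serves only to ensure
that the models with $\boldsymbol\psi$ near its true value are locally stable on
all of $\RR^d$, and local stability is the role that BC give to \cond4.

Three requirements of BC have been dropped: the fourth moment of
$\mathbf s(u,\bX)$ in \cond3, the Lipschitz property of $\pi'_{n,j}$ in \cond7,
and the validity of \cond6 for \emph{every} configuration. The last relaxation is
useful, because in the Strauss model $\mathbf s(u,\emptyset)=0$ and so
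$\mathbf A_n(\emptyset;\btheta)$ is singular.

\section{Discussion and conclusion}\label{sec:disc}

The proof never requires $\bar V_n$ to be close to its mean. This removes a
delicate step from the original argument. In the proof of their Lemma~3, BC
identify $N\bar V_n$ with a sum of products of the contributions of neighboring
cubes, and use that this sum concentrates. The identification does not hold
pathwise: in a Poisson model $\bar V_n$ is deterministic and the sum is not.
Moreover, concentration cannot hold for a mixture of phases with different
asymptotic variances. Lemmas~\ref{lem:clt}--\ref{lem:score} below allow the
limiting variance to be random, and show that \cond5, a condition on its mean,
already makes it invertible almost surely.

\appendix

\section{Auxiliary lemma}\label{app:A}

Conditions \cond1--\cond4 are in force from now on. The letter $\kappa$ denotes
finite constants which do not depend on $n$, on locations or on the
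configuration.

For $j\le l$ we have
$\lambda e^{\pm\eta s_j}=\lambda_{\btheta_0\pm\eta\mathbf e_j}\le\bar\lambda$.
Since the covariates are bounded, it follows that
\begin{equation}\label{eq:key}
\lambda(u,\bx)\,e^{\eta\|\bt(u,\bx)\|_\infty}\le\kappa .
\end{equation}

A \emph{field} is a measurable function $h(u,\bx)$, possibly depending on $n$,
with values in a fixed Euclidean space. It must vanish for $u\notin D_n$ and
depend on $\bx$ only through $\bx\cap B(u,r)$, for a fixed range $r\ge R$. A
field is \emph{tame} if for every $k$ there is a constant with
$\|h\|^k\lambda\le\kappa$. By \eqref{eq:key}, the fields $t_j\mathbf 1_{D_n}$ are
tame, with constants independent of $j$.

An \emph{average} is a variable $N^{-1}\int f(u,\bX)\dd u$, where $f$ is a field
with $\|f\|\le\kappa$. An average is bounded, and it changes by at most
$\kappa/N$ when the configuration is modified inside a ball of fixed radius.

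For a tame field $h$, define the innovation $I(h)$ and the symmetric matrix $V(h)$
by
\begin{align*}
I(h)&=\sum_{u\in\bX}h(u,\bX\setminus u)-\int h_u\lambda_u\dd u,\\
V(h)&=\int h_uh_u^\top\lambda_u\dd u+\iint\big\{h_uh_v^\top
(\lambda_u\lambda_v-\lambda_{uv})
+\Delta_vh_u(\Delta_uh_v)^\top\lambda_{uv}\big\}\dd v\dd u.
\end{align*}
The two factorizations $\lambda_{uv}=\lambda_u\lambda_v^u=\lambda_v\lambda_u^v$
in \eqref{eq:sym} give, for every $k$,
\begin{equation}\label{eq:pair}
\max\big(1,\|h_u\|,\|h_v\|,\|h_u^v\|,\|h_v^u\|\big)^k\,\lambda_{uv}\le\kappa.
\end{equation}
So both integrands in $V(h)$ are bounded. The second vanishes unless $u\in D_n$
and $v\in B(u,r)$. Therefore $V(h)/N$ is an average.

\begin{lemma}\label{lem:ibp}
Let $h$ be a tame field, $S=I(h)$ and
$\Gamma=\int h_u(\Delta_uS)^\top\lambda_u\dd u$. Then:
\begin{itemize}
\item[(a)] $\EE[FS]=\EE\int h_u\,\Delta_uF\,\lambda_u\dd u$ for every square
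integrable complex $F=F(\bX)$;
\item[(b)] $\EE\int_{D_n}(1+\|h_u\|^2)(1+\|\Delta_uS\|^2)\lambda_u\dd u\le\kappa N$
and $\EE\|S\|^2\le\kappa N$;
\item[(c)] $\EE\Gamma=\EE V(h)$ and $\EE\|\Gamma-V(h)\|\le\kappa\sqrt N$.
\end{itemize}
The constants depend on $h$ only through its range and its tameness bounds.
\end{lemma}

\begin{proof}
(a) By the Cauchy--Schwarz inequality and \eqref{eq:gnz},
\[
\EE\Big(\sum_{u\in\bX}\|h(u,\bX\setminus u)\|\Big)^2
\le\EE\int(|\bX\cap D_n|+1)\|h_u\|^2\lambda_u\dd u<\infty.
\]
Hence $S$ is square integrable, and \eqref{eq:gnz} applies to
$h(u,\bx)F(\bx\cup u)$. Subtracting $\EE[F\int h_u\lambda_u\dd u]$ from both
sides gives (a).

(b) By the definition of $S$,
\begin{equation}\label{eq:DS}
\Delta_uS=h_u+\sum_{v\in\bX}\Delta_uh(v,\bX\setminus v)
-\int(h_v^u\lambda_v^u-h_v\lambda_v)\dd v,
\end{equation}
where only points $v$ of $B=B(u,r)$ contribute. In particular the integral is
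bounded. Call the sum $Z_u$. The Cauchy--Schwarz inequality, \eqref{eq:gnz} and
\eqref{eq:pair} give
\[
\EE\big[(1+\|h_u\|^2)\|Z_u\|^2\lambda_u\big]
\le\EE\int_B(|\bX\cap B|+1)(1+\|h_u^v\|^2)\|\Delta_uh_v\|^2\lambda_{uv}\dd v
\le\kappa.
\]
As $h$ is tame, the first bound follows. It implies the second, because
$\EE\|S\|^2=\EE\int h_u^\top\Delta_uS\,\lambda_u\dd u$ by (a).

(c) Let $g(v,\bx)=\int h_u^v(\Delta_uh_v)^\top\lambda_u^v\dd u$. The integral is
over $B(v,r)$, so $g$ is a field of range $2r$. It is tame by Jensen's inequality
and \eqref{eq:pair}. Insert \eqref{eq:DS} into $\Gamma$. The term $Z_u$
contributes $\sum_{v\in\bX}g(v,\bX\setminus v)=I(g)+\int g_v\lambda_v\dd v$, so
\[
\Gamma=I(g)+\int h_uh_u^\top\lambda_u\dd u
+\iint\Big[h_uh_v^\top\lambda_u\lambda_v
+\big\{h_u^v(\Delta_uh_v)^\top-h_u(h_v^u)^\top\big\}\lambda_{uv}\Big]\dd v\dd u.
\]
The expression in braces equals $\Delta_vh_u(\Delta_uh_v)^\top-h_uh_v^\top$. Thus
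$\Gamma=I(g)+V(h)$. By (a) and (b) applied to $g$, we have $\EE I(g)=0$ and
$\EE\|I(g)\|^2\le\kappa N$.
\end{proof}

Parts (a) and (c) recover the formula $\EE[SS^\top]=\EE V(h)$ of \citet{CR}. The
$j$th coordinate of $\score(\btheta_0)$ is $I(t_j\mathbf 1_{D_n})$, so (b) gives
\begin{equation}\label{eq:scorebound}
\|\score(\btheta_0)\|=O_\PP(\sqrt{p_nN}).
\end{equation}

\section{Proof of Theorem~\ref{thm:rate}}\label{app:B}

Choose $\rho_n\to0$ with $\rho_n/\varepsilon_n\to\infty$ so slowly that, for
large $n$, $B(\btheta_0,\rho_n)\subset\mathscr N$ and
$\rho_n<\min(\tilde r_{n,j},|\theta_{0j}|)$ for $l<j\le m$. By \cond7,
\begin{equation}\label{eq:pen}
|\pi_{n,j}'(|\theta_{0j}+y|)|\le a_n+c_n|y|+\kappa y^2,
\qquad j\le m,\ |y|\le\rho_n.
\end{equation}
The function $Q_n$ is upper semicontinuous. Let $\hat\btheta=\btheta_0+w$ be a
measurable choice of its maximizer on $B(\btheta_0,\rho_n)$. The penalties with
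$j>m$ are nonnegative and vanish at $\btheta_0$. Hence Taylor's formula and
\eqref{eq:pen} give
\[
0\le\frac{Q_n(\hat\btheta)-Q_n(\btheta_0)}N
\le\frac{\|\score(\btheta_0)\|}N\|w\|-\frac{\nu_n}2\|w\|^2
+m\big\{a_n+(c_n+\kappa\rho_n)\|w\|\big\}\|w\|.
\]
By \eqref{eq:scorebound},
\[
\{\nu_n/2-o(1)\}\|w\|\le N^{-1}\|\score(\btheta_0)\|+ma_n=O_\PP(\varepsilon_n),
\]
and \cond6 yields $\|w\|=O_\PP(\varepsilon_n)$. Since
$\varepsilon_n=o(\rho_n)$, with probability tending to one $\hat\btheta$ is
interior to the ball, and is then a local maximizer. \qed

\section{Auxiliary lemmas for the proof of Theorem~\ref{thm:oracle}}\label{app:C}

The first lemma is the central limit theorem.

\begin{lemma}\label{lem:clt}
Let $h$ be a tame field, $Y_n=I(h)/\sqrt N$ and $W_n=V(h)/N$. Let $M_n$ be a
vector of averages which includes the entries of $W_n$. Then $(Y_n,M_n)$ is
tight. In any subsequential limit in distribution $(Y,M)$, the matrix $W$
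corresponding to $W_n$ is almost surely positive semidefinite, and the law of $Y$
given $M$ is $\mathcal N(0,W)$.
\end{lemma}

\begin{proof}
Tightness follows from Lemma~\ref{lem:ibp}(b) and the boundedness of $M_n$. Fix
real vectors $\xi,\zeta$ and, for $0\le\tau\le1$, put
\[
F_\tau=\exp\Big(i\tau\xi^\top Y_n+\frac{\tau^2}2\xi^\top W_n\xi
+i\zeta^\top M_n\Big).
\]
Since $M_n$ is an average, $|F_\tau|\le\kappa$, and adding a point $u$ multiplies
$F_\tau$ by $\exp(i\tau\xi^\top\Delta_uS/\sqrt N)\{1+O(1/N)\}$, where $S=I(h)$.
The inequality $|e^{iy}-1-iy|\le y^2/2$ then gives
\[
\big|\Delta_uF_\tau-i\tau N^{-1/2}(\xi^\top\Delta_uS)F_\tau\big|
\le\kappa N^{-1}(1+\|\Delta_uS\|^2).
\]
Apply parts (a), (b) and (c) of Lemma~\ref{lem:ibp} in turn. Uniformly in $\tau$,
\begin{align*}
\EE[\xi^\top Y_nF_\tau]
&=N^{-1/2}\,\EE\int\xi^\top h_u\,\Delta_uF_\tau\,\lambda_u\dd u\\
&=i\tau N^{-1}\EE[\xi^\top\Gamma\xi\,F_\tau]+O(N^{-1/2})
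=i\tau\,\EE[\xi^\top W_n\xi\,F_\tau]+O(N^{-1/2}).
\end{align*}
Consequently
\[
\frac{\mathrm d}{\mathrm d\tau}\EE F_\tau
=\EE\big[(i\xi^\top Y_n+\tau\xi^\top W_n\xi)F_\tau\big]=O(N^{-1/2}),
\]
and $\EE F_1-\EE F_0\to0$. As $M_n$ stays in a compact set, in the limit
\[
\EE\Big[\big(e^{i\xi^\top Y+\xi^\top W\xi/2}-1\big)e^{i\zeta^\top M}\Big]=0
\qquad\text{for all }\xi,\zeta.
\]
By uniqueness of Fourier transforms in $\zeta$, we get
$\EE[e^{i\xi^\top Y}\mid M]=e^{-\xi^\top W\xi/2}$. Almost surely this holds for
all rational $\xi$, hence for all $\xi$ by continuity. A characteristic function
has modulus at most one, so $W$ is positive semidefinite.
\end{proof}

The next lemma says that a nonnegative average cannot fall below a fixed fraction
of its mean.

\begin{lemma}\label{lem:shell}
Let $M_n$ be the average of a bounded real field $f\ge0$ of range $r$, and let
$\gamma=\exp\{-\bar\lambda|B(0,r+R)|\}$. Then
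$\phi=(\gamma^2\EE M_n-M_n)_+$ satisfies $\EE\phi^2\le\kappa/N$.
\end{lemma}

\begin{proof}
Fix $u$ and let $\phi_u$ be $\phi$ evaluated at $\bX\setminus B(u,r+R)$, so that
$|\phi-\phi_u|\le\kappa/N$. Let $E$ be the event that the shell
$B(u,r+R)\setminus B(u,r)$ contains no point. Given $E$, the variables $f_u$ and
$\phi_u$ are independent by the Markov property. Neither depends on the points in
the shell, so \eqref{eq:void} gives
\[
\EE[f_u\phi_u]\ge\EE[f_u\phi_u\mathbf 1_E]
=\frac{\EE[f_u\mathbf 1_E]\,\EE[\phi_u\mathbf 1_E]}{\PP(E)}
\ge\gamma^2\,\EE f_u\,\EE\phi_u.
\]
Replace $\phi_u$ by $\phi$ and average over $u\in D_n$. This gives
$\EE[M_n\phi]\ge\gamma^2\EE M_n\,\EE\phi-\kappa/N$. Since
$\phi^2=(\gamma^2\EE M_n-M_n)\phi$, that is the claim.
\end{proof}

We now apply these two lemmas to the score. Let $h$ consist of the first $m$
coordinates of $\bt\mathbf 1_{D_n}$, and put $S=I(h)$ and $U_n=S/\sqrt N$. Then
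$\bar V_n=V(h)/N$, and $\bar A_n$ is an average.

\begin{lemma}\label{lem:score}
Assume \cond1--\cond6. Every subsequence has a further subsequence along which
$(U_n,\bar A_n,\bar V_n)\xrightarrow{d}(U,A,V)$, where $A$ and $V$ are almost
surely positive definite and the law of $U$ given $(A,V)$ is $\mathcal N(0,V)$.
\end{lemma}

\begin{proof}
To show that $V$ is invertible, we pair $S$ with a second innovation whose
covariance with $S$ is a nonnegative average. By \eqref{eq:DS},
\[
\tilde h_u=\mathbf 1_{D_n}(u)\,\frac{\Delta_uS}{1+\|\Delta_uS\|^2}
\]
is a bounded field of range $2R$. Apply Lemma~\ref{lem:clt} to the stacked field
$(h^\top,\tilde h^\top)^\top$, with $M_n=(\bar A_n,W_n)$. This gives the
convergence and the conditional law of $U$. It also exhibits $V$ as the top-left
block of a positive semidefinite $2m\times2m$ matrix $W$. The matrix $A$ is
positive definite by \cond6, because $\nu_{\min}(\bar A_n)\ge\nu_n$.

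Let $W_{21}$ be the bottom-left block of $W$, and fix a unit vector
$\xi\in\RR^m$. By Lemma~\ref{lem:ibp}(c) for the stacked field,
$\xi^\top W_{21}\xi$ is the limit in distribution of the nonnegative average
\[
G_n=\frac1N\int_{D_n}\frac{(\xi^\top\Delta_uS)^2}{1+\|\Delta_uS\|^2}\,
\lambda_u\dd u.
\]
Lemma~\ref{lem:ibp}(c), the Cauchy--Schwarz inequality and
Lemma~\ref{lem:ibp}(b) give
\[
(\xi^\top\EE\bar V_n\,\xi)^2
=\Big\{\frac1N\EE\int(\xi^\top h_u)(\xi^\top\Delta_uS)\lambda_u\dd u\Big\}^2
\le\kappa\,\EE G_n.
\]
By \cond5, $\liminf_n\EE G_n\ge\delta$ for some $\delta>0$ independent of $\xi$.
Lemma~\ref{lem:shell} with $r=2R$ then yields
$\xi^\top W_{21}\xi\ge\gamma^2\delta$ almost surely. Letting $\xi$ run through a
countable dense set of unit vectors, we see that $W_{21}$ is almost surely
invertible.

Finally, suppose that $x^\top Vx=0$. Since $W$ is positive semidefinite, it
annihilates $(x^\top,0)^\top$. So $W_{21}x=0$, and $x=0$.
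\end{proof}

\section{Proof of Theorem~\ref{thm:oracle}}\label{app:D}

Put $w=\hat\btheta-\btheta_0$. Then $\|w\|=O_\PP(\varepsilon_n)$ and
$\|w\|_1\le\sqrt{p_n}\|w\|=O_\PP(p_n/\sqrt N)=o_\PP(1)$. We may therefore work on
the event that $\hat\btheta$ is a local maximizer, $\|w\|\le\rho_n$ and
$\|w\|_1\le\eta/2$, since its probability tends to one. We have
\[
\score(\hat\btheta)=\score(\btheta_0)
-\int_{D_n}\bt_u\big(e^{w^\top\bt_u}-1\big)\lambda_u\dd u.
\]
The bounds $|e^y-1-y|\le y^2e^{|y|}$ and
$|w^\top\bt_u|\le\|w\|_1\|\bt_u\|_\infty$, together with \eqref{eq:key}, give
\begin{equation}\label{eq:taylor}
\big\|\score(\hat\btheta)-\score(\btheta_0)
+\mathbf A_n(\bX;\btheta_0)w\big\|_\infty\le\kappa N\|w\|_1^2.
\end{equation}
Whenever $j\le l$ or $\hat\theta_j\ne0$, the function $Q_n$ is differentiable in
$\theta_j$ at $\hat\btheta$, so
\begin{equation}\label{eq:foc}
\big|\{\score(\hat\btheta)\}_j\big|=N\,|\pi'_{n,j}(|\hat\theta_j|)|.
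\end{equation}

(i) The entries of $\mathbf A_n(\bX;\btheta_0)$ are bounded by $\kappa N$. So
\eqref{eq:taylor} and \eqref{eq:scorebound} give
\[
\|\score(\hat\btheta)\|_\infty\le\|\score(\btheta_0)\|+\kappa N\|w\|_1
=O_\PP(p_n\sqrt N).
\]
If $\|w\|\le K\varepsilon_n$ and $\hat\theta_j\neq0$ for some $j>m$, the
right-hand side of \eqref{eq:foc} is at least $Nb_n(K)$. Hence
\[
\PP(\hat\btheta_2\ne0)\le\PP(\|w\|>K\varepsilon_n)
+\PP\big\{\|\score(\hat\btheta)\|_\infty\ge Nb_n(K)\big\}+o(1).
\]
The second term tends to zero because $Nb_n(K)/(p_n\sqrt N)\to\infty$. Letting
$n\to\infty$ and then $K\to\infty$ proves (i).

(ii) By (i) we may also assume $\hat\btheta_2=0$, so that
$\|w\|_1^2\le m\|w\|^2$. Equation \eqref{eq:foc} holds for all $j\le m$, because
$\|w\|\le\rho_n$. Combining it with \eqref{eq:pen} and the first $m$ coordinates
of \eqref{eq:taylor}, we obtain
\begin{align*}
\big\|U_n-\bar A_n\sqrt N(\hat\btheta_1-\btheta_{01})\big\|
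&\le\kappa\sqrt N\big(a_n+c_n\|w\|+\|w\|^2\big)\\
&=O_\PP\big(a_n\sqrt N+c_n\sqrt{p_n}+p_n/\sqrt N\big)=o_\PP(1).
\end{align*}
Also $\Pi_n\to0$, since $c_n\to0$. Take a subsequence as in
Lemma~\ref{lem:score}. Along it, $\bar A_n$, $\bar A_n+\Pi_n$ and $\bar V_n$ are
positive definite with probability tending to one, and so is $\Sigma_n$. The
continuous mapping theorem gives
\[
\sqrt N\,\Sigma_n^{-1/2}(\hat\btheta_1-\btheta_{01})
\xrightarrow{d}T^{-1}A^{-1}U,
\]
where $T=T(A,V)$ satisfies $TT^\top=A^{-1}VA^{-1}$. Given $(A,V)$, the limit has
law $\mathcal N(0,\mathbf I_m)$, so it has that law unconditionally. Every
subsequence contains a subsequence of this kind, which proves (ii). \qed

\end{document}
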